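\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PR}{\mathbb P}
\newcommand{\W}{\mathcal W}

\title{A short proof of asymptotic quantization\\ in the edge-triangle model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yin, Rinaldo and Fadnavis proved that the optimal graphons of the repulsive edge-triangle exponential random graph model converge to Tur\'an graphons as the parameters diverge along lines of negative slope. Their argument rests on Razborov's theorem on the minimal density of triangles. We give a short proof of the full statement, critical lines included, that assumes no result from extremal graph theory. It uses a single symmetrization, performed at a random vertex.
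\end{abstract}

\section{Introduction}

Exponential random graph models are a standard way of building a random network from a few chosen statistics. One of the simplest examples with dependent edges is the edge-triangle model. It gives a simple graph $G$ on $n$ labeled vertices the probability
\begin{equation}\label{eq:model}
\PR_{n,\beta}(G)=\exp\bigl(n^2(\beta_1e(G)+\beta_2t(G)-\psi_n(\beta))\bigr).
\end{equation}
Here $e(G)$ is $2/n^2$ times the number of edges, $t(G)$ is $6/n^3$ times the number of triangles, and $\psi_n(\beta)$ is a normalization. Chatterjee and Diaconis \cite{CD} showed that, for large $n$, a typical graph is close to a solution of a variational problem over graphons.

What do these solutions look like when edges are strongly rewarded and triangles strongly penalized? The main theorem of Yin, Rinaldo and Fadnavis \cite[Theorem 3.3]{YRF} gives the answer. If $\beta_1=a\beta_2+b$ with $a<0$ and $\beta_2\to-\infty$, the solutions approach balanced complete multipartite graphons. The number of classes jumps at an explicit sequence of critical values of $a$, and at those values it depends on the sign of $b$.

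The difficulty is to find \emph{all} graphons that minimize $t+ae$. The minimum value follows from a symmetrization argument of Bollob\'as \cite{Bol} (see also \cite{ST}). That argument produces one multipartite minimizer, but at a critical value of $a$ it does not exclude others, which the entropy term of the variational problem might prefer. In \cite{YRF} they are excluded by the piecewise strict concavity of Razborov's curve of minimal triangle densities \cite{Raz}, together with the uniqueness of the graphons at its corners. Razborov's theorem has since been reproved and extended \cite{Nik,Rei,PR,HHW}, but these proofs are substantial, and the recent inductive proof of the clique density theorem \cite{MWZ} takes the triangle case as its input. Liu, Pikhurko, Sharifzadeh and Staden \cite{LPSS} obtain stability from symmetrization in a general setting. Their criterion requires solving the multipartite problem and checking two strictness conditions, and its proof develops a limit theory of complete multipartite graphs.

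We find all minimizers directly. Given a minimizer $f$ and a vertex $x$, let $f_x$ be obtained by turning all non-neighbors of $x$ into copies of $x$. The proof rests on three observations.
\begin{enumerate}
\item On average over $x$, passing to $f_x$ does not increase $t+ae$. So almost every $f_x$ is a minimizer.
\item The edge density of a minimizer can be read off from the neighborhood of one vertex. The neighborhood of $x$ has not changed, so $e(f_x)=e(f)$.
\item The average of $e(f_x)-e(f)$ is proportional to the density of triples spanning exactly one edge. So there are no such triples, and $f$ is complete multipartite.
\end{enumerate}
It then remains to optimize the class sizes. There is no induction or stability estimate, and critical and generic slopes are treated together.

The ingredients have earlier sources. The operation $f\mapsto f_x$ is the form of Zykov's symmetrization \cite{Zyk} that Erd\H{o}s \cite{Erd} and F\"uredi \cite{Fur} apply at a vertex of maximum degree. Choosing the vertex at random and counting bad triples recalls the pivot algorithm of Ailon, Charikar and Newman \cite{ACN}. First-order conditions and neighborhood graphs are standard in this subject \cite{Raz,Nik,Rei}. When written out, our two averaging formulas are Goodman's identity \cite{Goo} and a four-vertex inequality that Razborov \cite{Raz} also combines with the first-order conditions. He obtains an upper bound on the density of $K_4$ and compares it with a lower bound proved by induction and analytic estimates. Our contribution is to read these formulas as averages over the competitors $f_x$ and to add the second observation, which makes that comparison unnecessary. The adjustment of class sizes two at a time is in the spirit of \cite{Bol}. The passage from minimizers to the model, including the count in Corollary \ref{cor:finite}, follows \cite{CD,YRF}.

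Section \ref{sec:background} fixes notation and lists the facts we assume. Section \ref{sec:var} states the main theorem and the classification behind it. Section \ref{sec:finite} draws a consequence for finite $n$, and Section \ref{sec:further} comments on the scope of the method. The proofs are collected in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Graph limits and the variational problem}

Let $\W$ be the set of graphons, that is, symmetric Borel functions $f:[0,1]^2\to[0,1]$. The edge and triangle densities of $f$ are
\[
e(f)=\iint f(x,y)\,dx\,dy,\qquad t(f)=\iiint f(x,y)f(x,z)f(y,z)\,dx\,dy\,dz.
\]
A graph $G$ on $n$ vertices has the same densities as the graphon $f^G$ that equals $1$ at $(x,y)$ if $\lceil nx\rceil$ and $\lceil ny\rceil$ are adjacent, and $0$ otherwise. The cut distance is
\[
\delta_\square(f,h)=\inf_\pi\sup_{S,T}\Bigl|\iint_{S\times T}\bigl(f(\pi x,\pi y)-h(x,y)\bigr)\,dx\,dy\Bigr|,
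\]
where $\pi$ ranges over measure preserving bijections of $[0,1]$ and $S,T$ over measurable sets. Identifying graphons at distance zero gives a metric space $\widetilde\W$, and a tilde denotes the image in this space. Put
\[
I(f)=\frac12\iint\bigl(f\log f+(1-f)\log(1-f)\bigr)\,dx\,dy.
\]
This functional is bounded and vanishes on $\{0,1\}$-valued graphons. We assume only the following three general facts.
\begin{itemize}
\item The space $\widetilde\W$ is compact \cite[Theorem 9.23]{Lov}.
\item The densities $e$ and $t$ are continuous on $\widetilde\W$ \cite[Lemma 10.23]{Lov}.
\item The functional $I$ is well defined and lower semicontinuous on $\widetilde\W$ \cite[Lemma 2.1]{CV}.
\end{itemize}
In particular, the set $\tilde F^*(\beta)\subset\widetilde\W$ of maximizers of
\begin{equation}\label{eq:var}
\beta_1e(f)+\beta_2t(f)-I(f)
\end{equation}
is nonempty. Its probabilistic meaning comes from \cite[Theorem 3.2]{CD}: if $G_n$ has law \eqref{eq:model}, then $\delta_\square(\tilde f^{G_n},\tilde F^*(\beta))\to0$ in probability.

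\subsection{Tur\'an graphons and critical directions}

Let $A_1,A_2,\ldots$ be a finite or countable family of disjoint subsets of $[0,1]$ with positive measures $p_1,p_2,\ldots$. The family may be empty and need not cover $[0,1]$. A graphon equal almost everywhere to $1-\sum_i\mathbf 1_{A_i\times A_i}$ is called \emph{complete multipartite}, with classes $A_i$. By inclusion--exclusion, its densities are
\begin{equation}\label{eq:multi}
e=1-\sum_ip_i^2,\qquad t=1-3\sum_ip_i^2+2\sum_ip_i^3.
\end{equation}
If there are $r$ classes of measure $1/r$, it is a \emph{Tur\'an graphon with $r$ classes}. All of these have the same image in $\widetilde\W$, and $f^{K_r}$ denotes one of them.

The numbers
\[
s_k=\frac{k(3k+5)}{(k+1)(k+2)}=3-\frac2{k+1}-\frac2{k+2},\qquad k=0,1,\ldots,
\]
increase strictly from $s_0=0$ to the limit $3$. As in \cite{YRF}, we write $a_k=-s_k$, and for $k\ge1$ we call $o_k=(1,-1/s_k)$ a \emph{critical direction}.

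\section{Variational analysis}\label{sec:var}

\subsection{Quantization along general lines}

The following is Theorem 3.3 of \cite{YRF}. We include the case $a\le-3$, which is noted there after the statement.

\begin{theorem}[Yin--Rinaldo--Fadnavis]\label{thm:main}
Fix $a<0$ and $b\in\mathbb R$, and let $\beta=(a\beta_2+b,\beta_2)$. Then
\[
\lim_{\beta_2\to-\infty}\ \sup_{\tilde f\in\tilde F^*(\beta)}\delta_\square(\tilde f,\tilde U)=0,
\]
where
\[
U=\begin{cases}
\{f^{K_{k+2}}\}&\text{if $a_k>a>a_{k+1}$, or if $a=a_k$ and $b>0$},\\
\{f^{K_{k+1}},f^{K_{k+2}}\}&\text{if $a=a_k$ and $b=0$},\\
\{f^{K_{k+1}}\}&\text{if $a=a_k$ and $b<0$},\\
\{1\}&\text{if $a\le-3$}.
\end{cases}
\]
\end{theorem}

\subsection{Minimizers of the leading term}

Put $s=-a>0$ and
\[
L(f)=t(f)-s\,e(f).
\]
On the line $\beta_1=a\beta_2+b$, the functional \eqref{eq:var} equals $\beta_2L(f)$ plus a bounded term. The substance of Theorem \ref{thm:main} is therefore the following classification, which is the graphon form of Bollob\'as's bound together with its equality cases.

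\begin{theorem}\label{thm:min}
Let $s>0$. The minimizers of $L$ over $\W$ are exactly
\begin{itemize}
\item the Tur\'an graphons with $k+2$ classes, if $s_k<s<s_{k+1}$;
\item the Tur\'an graphons with $k+1$ or $k+2$ classes, if $s=s_k$;
\item the graphons equal to $1$ almost everywhere, if $s\ge3$.
\end{itemize}
\end{theorem}

\section{Finite $n$ analysis}\label{sec:finite}

Razborov's theorem enters \cite{YRF} a second time, when the parameters diverge along a critical direction before $n$ grows. The resulting statement, \cite[Theorem 4.3]{YRF}, also follows from Theorem \ref{thm:min}. For $r$ dividing $n$, let $\mathcal T_{n,r}$ be the set of complete $r$-partite graphs on $n$ labeled vertices with classes of equal size.

\begin{corollary}\label{cor:finite}
Fix $k\ge1$ and $\beta\in\mathbb R^2$. Let $r=k+2$ if $\beta_1+s_k\beta_2\ge0$, and $r=k+1$ otherwise. Then, as $n$ runs through the multiples of $(k+1)(k+2)$,
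\[
\lim_{n\to\infty}\ \lim_{\lambda\to\infty}\PR_{n,\beta+\lambda o_k}(\mathcal T_{n,r})=1.
\]
\end{corollary}

\section{Further discussions}\label{sec:further}

The hypothesis $s>0$ is what allows us to recover the edge density from a single vertex, in \eqref{eq:vertex} below. It cannot be dropped, since for $s=0$ every triangle-free graphon minimizes $L$. That case corresponds to vertical lines, where entropy selects the limit \cite[Theorem 7.1]{CD}.

Geometrically, Theorem \ref{thm:min} shows that between the edge densities of $f^{K_r}$ and $f^{K_{r+1}}$, for $r\ge2$, the feasible pairs $(e,t)$ lie strictly above the chord joining these two graphons. It does not say how far above, so we do not recover Razborov's curve. Quantization needs only the strict inequality and the identification of the graphons at the endpoints.

\section{Proofs}\label{sec:proofs}

Fix $s>0$ and let $m=\min_{\W}L$, which exists by compactness and continuity. It is convenient to allow graphons on any compact set $\Omega\subset\mathbb R$ with a Borel probability measure $\mu$, all integrals being taken with respect to $\mu$. Composing such a graphon with the quantile function of $\mu$ in both variables gives an element of $\W$ with the same densities. Hence $L\ge m$ for these graphons too, and we call any graphon with $L=m$ a \emph{minimizer}.

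The degree, the triangle density at a vertex, and the codegree are
\begin{gather*}
d(x)=\int f(x,y)\,d\mu(y),\qquad
\tau(x)=\iint f(x,y)f(x,z)f(y,z)\,d\mu(y)\,d\mu(z),\\
c(y,z)=\int f(y,w)f(z,w)\,d\mu(w).
\end{gather*}
The first lemma says that a minimizer gains nothing from deleting edges or reweighting vertices.

\begin{lemma}\label{lem:first}
Every minimizer $f$ satisfies
\begin{align}
f(y,z)\bigl(3c(y,z)-s\bigr)&\le0&&\text{for almost every }(y,z),\label{eq:edge}\\
3\tau(x)-2s\,d(x)&=3m+s\,e(f)&&\text{for almost every }x.\label{eq:vertex}
\end{align}
\end{lemma}

\begin{proof}
Let $h=f\cdot\mathbf 1_{\{3c>s\}}$. For $0\le\epsilon\le1$ the function $f-\epsilon h$ is a graphon, and the derivative of $L(f-\epsilon h)$ at $\epsilon=0$ is $-\iint h\,(3c-s)$. This cannot be negative, so $h=0$ almost everywhere, which is \eqref{eq:edge}.

Next let $\phi$ be bounded with $\int\phi\,d\mu=0$, and replace $\mu$ by $(1+\epsilon\phi)\mu$ for small $\epsilon$ of either sign. The derivative of $L$ at $\epsilon=0$ is $\int\phi\,(3\tau-2sd)\,d\mu$, and it must vanish. So $3\tau-2sd$ is almost everywhere equal to its mean, which is $3t(f)-2s\,e(f)=3m+s\,e(f)$.
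\end{proof}

We now define the symmetrization. Let $f\in\W$ and $x\in[0,1]$. Add to $[0,1]$ one new point $*$. Give $[0,1]$ the measure $f(x,y)\,dy$, which has total mass $d(x)$, and give $*$ the remaining mass $1-d(x)$. On this probability space define
\[
f_x(y,z)=f(y,z),\qquad f_x(*,y)=f_x(y,*)=1,\qquad f_x(*,*)=0\qquad(y,z\in[0,1]).
\]
Thus $f_x$ is the neighborhood of $x$ joined completely to an independent set. By construction, \emph{the vertex $*$ has degree $d(x)$ and triangle density $\tau(x)$ in $f_x$, just as $x$ has in $f$.}

\begin{lemma}\label{lem:average}
Let $f\in\W$, $g=1-f$ and $q(y,z)=f(y,z)\int g(x,y)g(x,z)\,dx$. Then
\begin{align}
\int e(f_x)\,dx&=e(f)+\iint q,\label{eq:avg-e}\\
\int t(f_x)\,dx&\le t(f)+3\iint q\,c.\label{eq:avg-t}
\end{align}
\end{lemma}

\begin{proof}
Write $g_i=g(x,y_i)$ and $\Delta=f(y_1,y_2)f(y_1,y_3)f(y_2,y_3)$. An edge or a triangle of $f_x$ uses $*$ at most once, so
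\begin{align*}
e(f_x)&=\int f(y_1,y_2)(1-g_1)(1-g_2)\,dy_1dy_2+2(1-d(x))\,d(x),\\
t(f_x)&=\int \Delta\,(1-g_1)(1-g_2)(1-g_3)\,dy_1dy_2dy_3+3(1-d(x))\,\tau(x).
\end{align*}
Since $\int g_i\,dx=1-d(y_i)$, the integrals over $x$ of the two last terms are
\[
\int f(y_1,y_2)(g_1+g_2)\qquad\text{and}\qquad\int\Delta\,(g_1+g_2+g_3),
\]
where we now integrate over $x$ and all the $y_i$. Both claims follow from
\begin{align*}
(1-g_1)(1-g_2)+g_1+g_2&=1+g_1g_2,\\
(1-g_1)(1-g_2)(1-g_3)+g_1+g_2+g_3&\le1+g_1g_2+g_1g_3+g_2g_3,
\end{align*}
because $\int f(y_1,y_2)g_1g_2=\iint q$ and $\int\Delta\,g_ig_j=\iint qc$ for $i\ne j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $f\in\W$ be a minimizer.

\medskip\noindent\emph{Step 1: no triple spans exactly one edge.}
By Lemma \ref{lem:average} and \eqref{eq:edge},
\[
\int L(f_x)\,dx\le m+\iint q\,(3c-s)\le m.
\]
Since $L(f_x)\ge m$ for every $x$, the graphon $f_x$ is a minimizer for almost every $x$. Take such an $x$ at which \eqref{eq:vertex} holds for $f$. If $d(x)<1$, then $*$ has positive mass, so \eqref{eq:vertex} also holds for $f_x$ at $*$. Therefore
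\[
3m+s\,e(f_x)=3\tau(x)-2s\,d(x)=3m+s\,e(f),
\]
and $e(f_x)=e(f)$ because $s>0$. If $d(x)=1$, then $f_x$ is $f$ with a null point added, and again $e(f_x)=e(f)$. Now \eqref{eq:avg-e} gives $\iint q=0$, that is,
\begin{equation}\label{eq:triple}
g(x,y)\,g(x,z)\,f(y,z)=0\qquad\text{for almost every }(x,y,z).
\end{equation}

\medskip\noindent\emph{Step 2: $f$ is complete multipartite.}
Equation \eqref{eq:triple} says that non-adjacency is transitive, and we only need to take care of null sets. Let $N_x=\{y:g(x,y)>0\}$. For all $x$ in a set $X$ of full measure, \eqref{eq:triple} gives $g=1$ almost everywhere on $N_x\times N_x$, and \eqref{eq:triple} with $x$ and $y$ exchanged gives $g=0$ almost everywhere on $N_x\times N_x^c$. So for $x\in X$ and almost every $y\in N_x$, we have $g(y,\cdot)=\mathbf 1_{N_x}$ almost everywhere.

Hence, up to null sets, any two of the sets $N_x$ with $x\in X$ are equal or disjoint. Let $A_1,A_2,\ldots$ be the distinct ones of positive measure; there are at most countably many. Their union $A$ contains each $N_x$ with $x\in X$ up to a null set, so $g=0$ almost everywhere on $[0,1]\times A^c$. By symmetry of $g$, we conclude that $g=\sum_i\mathbf 1_{A_i\times A_i}$ almost everywhere.

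\medskip\noindent\emph{Step 3: the classes are equal.}
By \eqref{eq:multi},
\begin{equation}\label{eq:sizes}
L(f)=1-s+\sum_ip_i^2(2p_i+s-3).
\end{equation}
Every list of positive numbers with sum at most $1$ occurs as a list of class sizes, so $(p_i)$ minimizes \eqref{eq:sizes} among such lists. If $s\ge3$, every summand is positive. The list is then empty and $f=1$ almost everywhere, as claimed.

Let $s<3$. Then $\sum_ip_i=1$, since otherwise adding a small class would lower \eqref{eq:sizes}. Two classes with $p_i+p_j=\sigma$ contribute
\begin{equation}\label{eq:pair}
2\sigma^3+(s-3)\sigma^2+2p_ip_j(3-s-3\sigma).
\end{equation}
If $p_i\ne p_j$, the product $p_ip_j$ can be moved both up and down with $\sigma$ fixed. Thus in every minimizing list
\begin{equation}\label{eq:unequal}
p_i\ne p_j\quad\Longrightarrow\quad p_i+p_j=1-s/3.
\end{equation}
Suppose that two sizes differ, say $p_1\ne p_2$. Then $\sigma=p_1+p_2=1-s/3<1$, so there is a third class. By \eqref{eq:pair}, the list remains minimizing when $(p_1,p_2)$ is replaced by $(u,\sigma-u)$, for any $0<u<\sigma$. Choosing $u\notin\{p_3,\sigma-p_3\}$ contradicts \eqref{eq:unequal} for the pair $u,p_3$. So all sizes are equal, and $f$ is a Tur\'an graphon.

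\medskip\noindent\emph{Step 4: the number of classes.}
By \eqref{eq:sizes}, $L(f^{K_r})=1-s+(s-3)/r+2/r^2$, and therefore
\[
L(f^{K_{j+2}})-L(f^{K_{j+1}})=\frac{s_j-s}{(j+1)(j+2)},\qquad j=0,1,\ldots.
\]
Since $s_j$ is strictly increasing, $L(f^{K_r})$ is smallest exactly at $r=k+2$ when $s_k<s<s_{k+1}$, and exactly at $r=k+1$ and $r=k+2$ when $s=s_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=-a$ and $J=be-I$, so that \eqref{eq:var} equals $\beta_2L+J$. The functional $J$ is bounded and upper semicontinuous. Take negative numbers $\beta_2^{(i)}\to-\infty$ and corresponding maximizers $f_i$. By compactness, it suffices to show that if $\tilde f_i\to\tilde f$, then $\tilde f\in\tilde U$.

Let $h\in\W$ be any minimizer of $L$. Comparing $f_i$ with $h$ gives
\[
0\le|\beta_2^{(i)}|\,\bigl(L(f_i)-m\bigr)\le J(f_i)-J(h).
\]
The right side is bounded, so $L(f)=\lim_iL(f_i)=m$. It is also nonnegative, so $J(f)\ge\limsup_iJ(f_i)\ge J(h)$. Thus $f$ maximizes $J$ among the minimizers of $L$.

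These minimizers are listed in Theorem \ref{thm:min}. They are $\{0,1\}$-valued almost everywhere, so $J=be$ on them. If $a$ is not one of the $a_k$, there is just one minimizer in $\widetilde\W$, the element of $\tilde U$. If $a=a_k$, the minimizers are $\tilde f^{K_{k+1}}$ and $\tilde f^{K_{k+2}}$, and the second has the larger edge density. So $\tilde f$ is the second if $b>0$, the first if $b<0$, and one of the two if $b=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Take $s=s_k$. Then $\PR_{n,\beta+\lambda o_k}(G)$ is proportional to $\PR_{n,\beta}(G)\exp(-\lambda n^2L(f^G)/s_k)$. As $\lambda\to\infty$, this law tends to $\PR_{n,\beta}$ conditioned on the graphs with the least value of $L(f^G)$. By Theorem \ref{thm:min} and the divisibility of $n$, these graphs form the set $\mathcal T_{n,k+1}\cup\mathcal T_{n,k+2}$.

For fixed $j$ dividing $n$ we have $|\mathcal T_{n,j}|=n!/\bigl(j!\,((n/j)!)^j\bigr)$, whose logarithm is $n\log j+O(\log n)$ by Stirling's formula. Together with \eqref{eq:multi}, this gives
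\[
\log\frac{\PR_{n,\beta}(\mathcal T_{n,k+2})}{\PR_{n,\beta}(\mathcal T_{n,k+1})}
=\frac{\beta_1+s_k\beta_2}{(k+1)(k+2)}\,n^2+n\log\frac{k+2}{k+1}+O(\log n).
\]
The right side tends to $+\infty$ if $\beta_1+s_k\beta_2\ge0$, and to $-\infty$ otherwise.
\end{proof}

\end{document}
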